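\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathcal R}
\newcommand{\G}{\mathcal G_{\mathcal R}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Arg}{Arg}
\let\phi=\varphi
\let\epsilon=\varepsilon

\title[Green's functions in the quadrant: a short proof]{Green's functions of reflected Brownian motion in the quadrant: a short proof of the integral formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Franceschi's integral formula for the Laplace transforms of the boundary Green's measures of an obliquely reflected Brownian motion with positive drift in the quadrant. In a suitable variable, the kernel equation is a scalar Wiener--Hopf equation. Liouville's theorem solves it up to a polynomial, and the positivity of Green's measures removes the top coefficient of this polynomial. The proof covers all admissible parameters and all starting points. It gives the original formula on one part of this range and an amended formula on the rest. Examples show that the amendments are necessary.
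\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

\subsubsection*{Main goal}
Let $Z$ be a semimartingale reflected Brownian motion (SRBM) in $\mathbb R_+^2$, started at $x$, whose drift has two positive coordinates. Let $L_1$ and $L_2$ be its local times on the vertical and horizontal axes. The Laplace transforms of its Green's measures are
\begin{gather*}
\psi(\theta)=\mathbb E_x\int_0^\infty e^{\theta\cdot Z(t)}\dd t,\\
\psi_1(\theta_2)=\mathbb E_x\int_0^\infty e^{\theta_2Z_2(t)}\dd L_1(t),
\qquad
\psi_2(\theta_1)=\mathbb E_x\int_0^\infty e^{\theta_1Z_1(t)}\dd L_2(t).
\end{gather*}
Franceschi \cite[Theorem 11]{F21} expressed $\psi_1$ as a contour integral over a branch of hyperbola. This determines $\psi_2$ by symmetry, and $\psi$ through a functional equation. Our goal is to prove this result using only It\^o's formula and elementary complex analysis.

\subsubsection*{Context}
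The proof in \cite{F21} follows the analytic method for random walks in the quadrant \cite{FIM}, which was applied to stationary diffusions in \cite{BF,FR17,FR19}. The transform $\psi_1$ is continued up to the hyperbola by a case analysis and the maximum principle. It is shown to solve a Carleman boundary value problem, which a conformal map turns into a Riemann problem on an arc. The index is obtained by adapting \cite{FR19}, and the general theory of Riemann problems on open contours concludes. To our knowledge this is the only proof available. The recent survey \cite{F26} also obtains integral representations through Carleman problems, while \cite{FKP} deals with asymptotics and \cite{Pe} with a degenerate covariance matrix.

\subsection{Main results and strategy}

\subsubsection*{Wiener--Hopf approach}
On a certain conic, the two boundary transforms satisfy
\begin{equation}\label{eq:kernel}
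\gamma_1(\theta)\psi_1(\theta_2)+\gamma_2(\theta)\psi_2(\theta_1)+e^{\theta\cdot x}=0,
\end{equation}
where $\gamma_1$ and $\gamma_2$ are linear forms. The Carleman problem arises from eliminating $\psi_2$. We keep both unknowns, and proceed in three steps.
\begin{enumerate}[label=(\roman*)]
\item Choose a coordinate $z$ on the conic such that $\psi_1$ is bounded at infinity in right half-planes and $\psi_2$ in left half-planes.
\item Factorize $\gamma_1/\gamma_2$ by a Poisson integral and split the known term by Cauchy's formula. The two sides of \eqref{eq:kernel} then define a single polynomial.
\item Read the top coefficient of this polynomial at $z=+\infty$ and at $z=-\infty$. Since $\psi_1\geqslant0$ and $\psi_2\geqslant0$ there, it is both non-negative and non-positive.
\end{enumerate}
No theory of boundary value problems is needed, nor any information on $Z$ near the corner.

Several ingredients are borrowed. Equation \eqref{eq:kernel} is from \cite{F21}, and using it to continue the transforms is Malyshev's idea, see \cite{FIM}. The conic is uniformized as in \cite{FK}, and $z$ is the glueing function of \cite{FR17}. In diffraction theory, the same change of variable is known to reduce wedge problems to classical Wiener--Hopf equations \cite{Da,NAA}, and step (ii) is the usual treatment of those \cite{No}. The finite sum in Section~\ref{sec:constant} is akin to the sums in \cite{DM,Pe}. Step (iii) appears to be new in this setting.

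\subsubsection*{Explicit expression}
Theorem~\ref{thm:main} gives $\psi_1$ for all parameters and all $x$. When $\sigma_{22}x_1\geqslant\sigma_{12}x_2$, where $(\sigma_{ij})$ is the covariance matrix, it reads
\begin{equation}\label{eq:main}
\psi_1(\theta_2)=Y(w(\theta_2))\left[C+\frac1{2i\pi}\int_{\R^-}\frac{g(t)}{Y^+(w(t))}
\left(\frac{w'(t)}{w(t)-w(\theta_2)}-\nu\,\frac{w'(t)}{w(t)}\right)\mathrm dt\right].
\end{equation}
The curve $\R^-$ and the functions $w$ and $g$ are those of \cite{F21}, and $\nu\in\{0,1\}$. If $\gamma_1$ and $\gamma_2$ are negative at the leftmost real point of the conic, then $\nu=C=0$, and \eqref{eq:main} is the formula of \cite{F21} once two sign conventions are fixed.

That formula is stated in \cite{F21} without these restrictions, but it does not hold in such generality. A constant may be missing, $\psi_1$ may have a pole, and the integral over $\R^-$ may diverge. Theorem~\ref{thm:main} accounts for all three phenomena.

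\subsection{Structure of the paper}
\begin{itemize}
\item Section~\ref{sec:process} introduces the process and the angles that describe it.
\item Section~\ref{sec:equation} proves \eqref{eq:kernel} and carries out step (i).
\item Section~\ref{sec:WH} carries out steps (ii) and (iii), and computes $C$.
\item Appendix~\ref{app} compares our statement with that of \cite{F21}. It is not used in the proof.
\end{itemize}

\section{SRBM with positive drift}\label{sec:process}

\subsection{Definition}
Fix a positive-definite matrix $\Sigma=(\sigma_{ij})$, a drift $\mu$ with $\mu_1,\mu_2>0$, and reflection vectors $R_1=(1,r_{21})$ and $R_2=(r_{12},1)$. The process is
\[
Z(t)=x+W(t)+\mu t+R_1L_1(t)+R_2L_2(t)\in\mathbb R_+^2 .
\]
Here $W$ is a Brownian motion with covariance $\Sigma$, and $L_i$ is continuous, non-decreasing, starts at $0$ and grows only when $Z_i=0$. As in \cite{F21}, we assume the existence condition: $r_{12}>0$, or $r_{21}>0$, or $r_{12}r_{21}<1$. We use it in its equivalent completely-$\mathcal S$ form \cite{TW}:
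\begin{equation}\label{eq:S}
\text{there is } n\in(0,\infty)^2 \text{ such that } n\cdot R_1>0 \text{ and } n\cdot R_2>0 .
\end{equation}

\subsection{Angles}
Let $\beta=\arccos(-\sigma_{12}/\sqrt{\sigma_{11}\sigma_{22}})\in(0,\pi)$. Let $T$ be the matrix with $T\Sigma T^\top=\mathrm{Id}$ that sends $(1,0)$ and $(0,1)$ to vectors of polar angles $0$ and $\beta$. We write the polar angles of $T\mu$, $TR_2$ and $TR_1$ as $\eta$, $\delta$ and $\beta-\epsilon$, with $\eta\in(0,\beta)$ and $\delta,\epsilon\in(0,\pi)$. By \eqref{eq:S} these five vectors lie in one open half-plane, so $\delta+\epsilon-\beta<\pi$. Hence the numbers
\[
p=\pi+2\beta-2\epsilon-\eta,\qquad q=2\delta-\eta-\pi
\]
satisfy
\begin{equation}\label{eq:ranges}
q<p,\qquad 2\beta-\eta-\pi<p<2\beta-\eta+\pi,\qquad -\pi-\eta<q<\pi-\eta .
\end{equation}
We also set
\[
\nu=\mathbf 1_{\{p\leqslant0\}}+\mathbf 1_{\{q>0\}}\in\{0,1\},\qquad
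j=\mathbf 1_{\{p>2\pi\}},\qquad
\kappa=\frac{\beta-\delta-\epsilon}{\pi}=\frac{p-q}{2\pi}-1 .
\]
Note that $\kappa<\beta/\pi<1$.

\section{The functional equation on the kernel}\label{sec:equation}

\subsection{Functional equation}
Put $\gamma(\theta)=\frac12\theta\cdot\Sigma\theta+\mu\cdot\theta$ and $\gamma_i(\theta)=R_i\cdot\theta$.

\begin{prop}[Functional equation]\label{prop:FE}
If $\Re\theta_1<0$ and $\Re\theta_2<0$, the three transforms converge absolutely and
\[
\gamma(\theta)\psi(\theta)+\gamma_1(\theta)\psi_1(\theta_2)+\gamma_2(\theta)\psi_2(\theta_1)+e^{\theta\cdot x}=0 .
\]
\end{prop}

\begin{proof}
Since $e^{\theta\cdot Z}$ is bounded, It\^o's formula shows that
\begin{equation}\label{eq:ito}
e^{\theta\cdot Z(t)}-\gamma(\theta)\int_0^te^{\theta\cdot Z(s)}\dd s-\sum_{i=1}^2\gamma_i(\theta)\int_0^te^{\theta\cdot Z(s)}\dd L_i(s)
\end{equation}
is a martingale with mean $e^{\theta\cdot x}$. Apply this first at $\theta^0=-an$, with $n$ as in \eqref{eq:S} and $a>0$ small. There $\gamma$, $\gamma_1$ and $\gamma_2$ are negative, so \eqref{eq:ito} is a sum of four non-negative terms. Thus the three transforms are finite at $\theta^0$. In particular $\mathbb E_xe^{\theta^0\cdot Z(t)}\to0$ along some sequence $t\to\infty$. For $a$ small enough we have $|e^{\theta\cdot Z}|\leqslant e^{\theta^0\cdot Z}$. Taking expectations in \eqref{eq:ito} along this sequence, we conclude by dominated convergence.
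\end{proof}

\subsection{Kernel}

\subsubsection*{Parametrization}
The conic $\gamma=0$ is parametrized by
\[
\theta(u)=-T^\top\big(T\mu+|T\mu|(\cos u,\sin u)\big),\qquad u\in\mathbb C .
\]
If $v\in\mathbb R^2$ and $Tv$ has polar angle $\phi$, then
\begin{equation}\label{eq:param}
\theta(u)\cdot v=-|T\mu|\,|Tv|\,\big(\cos(u-\phi)+\cos(\eta-\phi)\big).
\end{equation}
This gives $\theta_1(u)$ for $\phi=0$ and $\theta_2(u)$ for $\phi=\beta$, whence $\theta_1(-u)=\theta_1(u)$ and $\theta_2(2\beta-u)=\theta_2(u)$. Writing $\gamma_i(u)$ for $\gamma_i(\theta(u))$, it also gives
\begin{equation}\label{eq:gammas}
\gamma_1(u)=-k_1\cos\frac{u-\eta}2\,\sin\frac{p-u}2,\qquad
\gamma_2(u)=-k_2\cos\frac{u-\eta}2\,\sin\frac{u-q}2,
\end{equation}
with $k_1,k_2>0$. Together with \eqref{eq:ranges}, these formulas show the following.
\begin{itemize}
\item On $J_1=(\eta-\pi,\pi-\eta)$ we have $\theta_1<0$, and $\gamma_2$ can vanish only at $q$.
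\item On $J_2=(2\beta-\eta-\pi,\pi+\eta)$ we have $\theta_2<0$, and $\gamma_1$ can vanish only at $p$.
\end{itemize}

\subsubsection*{The variable $z$}
Let $D_+=\mathbb C\setminus(-\infty,-1]$, $D_-=\mathbb C\setminus[1,\infty)$ and $D=D_+\cap D_-$. The map
\[
z=-\cos(\pi u/\beta)
\]
sends the strip $0<\Re u<\beta$ conformally onto $D$ and preserves the sign of the imaginary part. We use it to view functions of $u$ as functions on $D$. By their symmetries, $\theta_1$ extends holomorphically to $D_-$ and $\theta_2$ to $D_+$. By \eqref{eq:gammas}, $|\gamma_1|\asymp|\gamma_2|\asymp|z|^{\beta/\pi}$ at infinity.

The zeros of $\gamma_1$ and $\gamma_2$ in $D$ are real, simple and finite in number. Those of $\gamma_1$ can only be $u=p$ and, if $j=1$, the point $u=p-2\pi\in(0,\beta)$, whose image we call $z_*$. We fix $c_0\in(-1,0)$ such that $\gamma_1\gamma_2\neq0$ on $(-1,c_0)$, and put $H=\{\Re z<c_0\}$.

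\subsubsection*{The hyperbola}
We now identify the objects of \cite{F21}. Let $\theta_i^-<\theta_i^+$ be the extreme values of $\theta_i$ on the real ellipse $\gamma=0$. The curve $\R$ consists of the $t\in\mathbb C$ such that $\gamma(\theta_1,t)=0$ for some real $\theta_1\leqslant\theta_1^-$. With this $\theta_1$, one sets
\[
G(t)=\frac{\gamma_1}{\gamma_2}(\theta_1,t)\,\frac{\gamma_2}{\gamma_1}(\theta_1,\bar t),\qquad
g(t)=\frac{\gamma_2}{\gamma_1}(\theta_1,\bar t)\left(\frac{e^{(\theta_1,t)\cdot x}}{\gamma_2(\theta_1,t)}-\frac{e^{(\theta_1,\bar t)\cdot x}}{\gamma_2(\theta_1,\bar t)}\right).
\]
The domain to the left of $\R$ is $\G$. The lower half of $\R$ is $\R^-$, which we orient from the vertex to infinity. Finally,
\[
w(\theta_2)=\cos\left(\frac\pi\beta\arccos\frac{\theta_2^++\theta_2^--2\theta_2}{\theta_2^+-\theta_2^-}\right).
\]
By \eqref{eq:param}, $\R^-=\{\theta_2(iy):y\geqslant0\}$ and $\G=\{\theta_2(u):0<\Re u<2\beta\}$, and the argument of $\arccos$ at $\theta_2(u)$ is $\cos(u-\beta)$. Therefore $w(\theta_2(u))=z$. So $w$ maps $\G$ bijectively onto $D_+$, and $\R^-$ onto the upper edge of the cut $(-\infty,-1]$.

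\subsection{Meromorphic continuation}

\begin{lem}[Continuation]\label{lem:cont}
As functions of $z$, the transforms $\psi_1(\theta_2)$ and $\psi_2(\theta_1)$ extend meromorphically to $D_+$ and $D_-$ respectively. Moreover:
\begin{enumerate}[label={\rm(\roman*)}]
\item on $D$, the products $\gamma_1\psi_1$ and $\gamma_2\psi_2$ are holomorphic and satisfy \eqref{eq:kernel};
\item $\psi_2$ has no pole in $H$, and $\psi_1$ has no pole except possibly a simple one at $z_*$ when $j=1$;
\item as $z\to\infty$, we have $\Re\theta_2\to-\infty$ in $\Re z\geqslant-1$, and $\Re\theta_1\to-\infty$ in $\Re z\leqslant1$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $u=s+iy$ with $0\leqslant s\leqslant\beta$, so that $\Re\cos(u-\phi)=\cos(s-\phi)\cosh y$. For $\phi=\beta/2$, the vector $v$ in \eqref{eq:param} has positive coordinates and $\Re\,\theta(u)\cdot v<0$. Hence the open sets $\{\Re\theta_1<0\}$ and $\{\Re\theta_2<0\}$ cover $D$. Equation \eqref{eq:kernel} holds on their intersection by Proposition~\ref{prop:FE}. On each of them, one of the two products is holomorphic and \eqref{eq:kernel} defines the other. This proves (i).

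On $[1,\infty)$ we have $s=\beta$ and $\theta_2<0$, so $\psi_1$ is holomorphic near this half-line. Likewise $\psi_2$ is holomorphic near $(-\infty,-1]$. Thus the poles of $\psi_i$ are among the zeros of $\gamma_i$ in $D$. If $0<p<\beta$, then $p\in J_2$, so $u=p$ is not a pole of $\psi_1$. This proves (ii).

Finally, $\Re z=-\cos(\pi s/\beta)\cosh(\pi y/\beta)$. If $z\to\infty$ with $\Re z\geqslant-1$, then $|y|\to\infty$ and $\beta-s\leqslant\beta/2+o(1)$, so $\Re\theta_2\to-\infty$. The other half of (iii) is symmetric.
\end{proof}

\section{A Wiener--Hopf problem}\label{sec:WH}

\subsection{Factorization}
By \eqref{eq:gammas},
\[
\frac{\gamma_1}{\gamma_2}=\frac{k_1}{k_2}\,e^{i\pi\kappa}\,\frac{1-e^{i(u-p)}}{1-e^{i(u-q)}} .
\]
For $\Im u>0$, both terms of the last fraction have positive real part. Hence
\[
\omega=\pi(\kappa+\nu-j)+\Arg\big(1-e^{i(u-p)}\big)-\Arg\big(1-e^{i(u-q)}\big)
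\]
is a bounded continuous argument of $(-1)^{\nu+j}\gamma_1/\gamma_2$ on $\Im z>0$. It vanishes on $(-1,c_0)$. Indeed it is constant there, and for small $u>0$ the identity $\Arg(1-e^{it})=(t-\pi)/2$, valid for $0<t<2\pi$, applies to
\[
t=u-p+2\pi\big(1-\mathbf 1_{\{p\leqslant0\}}+j\big)\quad\text{and}\quad t=u-q+2\pi\mathbf 1_{\{q>0\}} .
\]

For $v<-1$, let $\omega(v)$ be the limit from above. On $\R^-$ we have $G=e^{2i\omega\circ w}$, and we set $\log G=2i\,\omega\circ w$. If $\gamma_1\gamma_2\neq0$ at $u=0$, this is the continuous logarithm that vanishes at the vertex. For $z\in D_+$, define
\begin{align*}
\Lambda(z)&=\frac1{2i\pi}\int_{\R^-}\log G(t)\left(\frac{w'(t)}{w(t)-z}-\frac{w'(t)}{w(t)}\right)\mathrm dt
=\frac1\pi\int_{-1}^{-\infty}\omega(v)\left(\frac1{v-z}-\frac1v\right)\mathrm dv,\\
Y(z)&=(z-z_*)^{-j}e^{\Lambda(z)},
\end{align*}
the factor in front being $1$ when $j=0$. Note that $Y>0$ on $(1,\infty)$. We write $Y^+(v)=Y(v-i0)$ for the limit on the left side of the cut, oriented from $-1$ to $-\infty$.

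\begin{lem}[Factorization]\label{lem:fact}
The function $\widetilde Y=Y\gamma_1/\gamma_2$ extends from $H\cap D$ to a holomorphic function without zeros on $H$, whose sign on $(-\infty,c_0)$ is $(-1)^\nu$. At infinity, $|Y|$ and $|\widetilde Y|$ are both $\asymp|z|^{-\kappa-\nu}$.
\end{lem}

\begin{proof}
In the upper half-plane, $\widetilde Y=(-1)^\nu(z_*-z)^{-j}e^F$, where $F=\Lambda+\log|\gamma_1/\gamma_2|+i\omega$ is holomorphic. Now $\Im\Lambda$ is the Poisson integral of $-\omega\mathbf 1_{(-\infty,-1)}$. So $\Im F$ is bounded and tends to $0$ at each point of $(-\infty,c_0)\setminus\{-1\}$. By Schwarz reflection it extends harmonically to $H$, the singularity at $-1$ being removable by boundedness. Thus $F$ extends holomorphically to $H$ and is real on $(-\infty,c_0)$. This proves the first claim.

Let $\omega_\infty=\pi(\kappa+\nu-j)$. The substitution $v=1/\tau$ gives
\[
\Lambda(z)+\frac{\omega_\infty}\pi\log(1+z)=\frac1\pi\int_{-1}^0\frac{\omega(1/\tau)-\omega_\infty}{\tau-1/z}\dd\tau .
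\]
Near $\tau=0$ the numerator is a smooth function of $e^{iu}=(|v|+\sqrt{v^2-1})^{-\beta/\pi}$, and it vanishes at $0$. Extended by $0$ to $(0,1]$, it is therefore H\"older continuous near $0$. Subtracting its value at $\Re(1/z)$ shows that the integral stays bounded as $z\to\infty$. This gives the estimate for $Y$, and that for $\widetilde Y$ follows from $|\gamma_1|\asymp|\gamma_2|$.
\end{proof}

\subsection{Resolution of the problem}
Dividing \eqref{eq:kernel} by $\gamma_1Y=\gamma_2\widetilde Y$, we obtain on $H\cap D$
\begin{equation}\label{eq:WH}
\frac{\psi_1}{Y}+\frac{\psi_2}{\widetilde Y}+h=0,
\qquad\text{where}\quad h=\frac{e^{\theta\cdot x}}{\gamma_1Y}=\frac{e^{\theta\cdot x}}{\gamma_2\widetilde Y}.
\end{equation}
By Lemmas~\ref{lem:cont} and~\ref{lem:fact}, the first term is holomorphic on $D_+$ and the second on $H$.

\begin{thm}[Integral formula for $\psi_1$]\label{thm:main}
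Assume \eqref{eq:S} and $\mu_1,\mu_2>0$, and let $x\in\mathbb R_+^2$. On $\G$, the meromorphic continuation of $\psi_1$ is
\begin{equation}\label{eq:general}
\psi_1(\theta_2)=Y(z)\big(C+I(z)\big),\qquad z=w(\theta_2),
\end{equation}
where, for any $c\in(-1,c_0)$ different from $\Re z$,
\begin{equation}\label{eq:I}
I(z)=\frac1{2i\pi}\int_{c-i\infty}^{c+i\infty}h(v)\left(\frac1{v-z}-\frac\nu v\right)\mathrm dv-h(z)\mathbf 1_{\{\Re z<c\}} .
\end{equation}
The constant $C$ is $0$ if $\nu=0$, and is given by Proposition~\ref{prop:C} if $\nu=1$. If $\sigma_{22}x_1\geqslant\sigma_{12}x_2$, then \eqref{eq:general} takes the form \eqref{eq:main}.
\end{thm}

\begin{proof}
\emph{Splitting.} In the strip $-1<\Re v<c_0$, the function $e^{\theta\cdot x}$ is bounded by Lemma~\ref{lem:cont}(iii). So at infinity in this strip
\begin{equation}\label{eq:decay}
h(v)/v^\nu=O\big(|v|^{\kappa-\beta/\pi}\big),\qquad\text{with }\kappa-\beta/\pi<0 .
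\end{equation}
The kernel in \eqref{eq:I} equals $(z/v)^\nu/(v-z)$, so the integral converges absolutely. Call the integral term $I_+(z)$ when $c<\Re z$ and $I_-(z)$ when $c>\Re z$. By Cauchy's formula, $I_+$ and $I_-$ do not otherwise depend on $c$, they are holomorphic on $\{\Re z>-1\}$ and on $H$ respectively, and $I_--I_+=h$ in the strip. In particular $I$ is holomorphic on $D_+$.

At distance bounded below from the line of integration, $I_\pm=O(|z|^\nu)$. This follows from H\"older's inequality, since $h(v)/v^\nu$ belongs to $L^r$ of the line for some finite $r>1$. By dominated convergence, $I_\pm=o(|z|^\nu)$ as $z\to\pm\infty$ along the real axis.

\emph{Liouville's theorem.} By \eqref{eq:WH}, the formulas
\[
P=\frac{\psi_1}Y-I_+\quad\text{on }\{\Re z>-1\},\qquad P=-\frac{\psi_2}{\widetilde Y}-I_-\quad\text{on }H
\]
agree in the strip and define an entire function. Fix $c\in(-1,c_0)$. By Lemma~\ref{lem:cont}(iii), $\psi_1$ is bounded at infinity in $\Re z\geqslant c$, and $\psi_2$ in $\Re z\leqslant c$. Lemma~\ref{lem:fact} then gives $P=O(|z|^{\nu+\kappa}+|z|^\nu)$. As $\kappa<1$, the function $P$ is a polynomial of degree at most $\nu$.

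\emph{Positivity.} For real $z>1$ we have $\theta_2<0$, hence $\psi_1\geqslant0$, and $z^\nu Y>0$. For real $z<-1$ we have $\theta_1<0$, hence $\psi_2\geqslant0$, and $z^\nu\widetilde Y>0$. The coefficient of $z^\nu$ in $P$ is therefore equal both to
\[
\lim_{z\to+\infty}\frac{\psi_1}{z^\nu Y}\geqslant0
\qquad\text{and to}\qquad
-\lim_{z\to-\infty}\frac{\psi_2}{z^\nu\widetilde Y}\leqslant0 .
\]
So it vanishes. Thus $P$ is a constant $C$, with $C=0$ if $\nu=0$. This proves \eqref{eq:general}.

\emph{Back to the hyperbola.} Since $T^\top T=\Sigma^{-1}$, the condition $\sigma_{22}x_1\geqslant\sigma_{12}x_2$ means that $x=0$ or that $Tx$ has polar angle in $[0,\pi/2]$. On $H\cap D$ we have $0<\Re u<\pi/2$. So $e^{\theta\cdot x}$ is bounded there by \eqref{eq:param}, and \eqref{eq:decay} holds throughout $H\cap D$. The expression $h=e^{\theta\cdot x}/(\gamma_2\widetilde Y)$ shows that $h$ is continuous up to each edge of $(-\infty,-1)$, and is $O(|1+v|^{-1/2})$ at $-1$. We may therefore fold the line of integration of $I_+$ onto the cut:
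\[
I(z)=\frac1{2i\pi}\int_{-1}^{-\infty}\big(h(v+i0)-h(v-i0)\big)\left(\frac1{v-z}-\frac\nu v\right)\mathrm dv .
\]
This holds for $\Re z>-1$, and then on $D_+$ by analyticity. If $v=w(t)$ with $t\in\R^-$, the points $v+i0$ and $v-i0$ correspond to $(\theta_1,t)$ and $(\theta_1,\bar t)$. Since $\widetilde Y(v)=Y^+(v)\frac{\gamma_1}{\gamma_2}(\theta_1,\bar t)$, the jump of $h$ is $g(t)/Y^+(w(t))$. This gives \eqref{eq:main}.
\end{proof}

\subsection{The constant}\label{sec:constant}
Let $\nu=1$. One value of $\psi_1$ determines $C$, and \eqref{eq:kernel} provides one, because it has a single unknown at a zero of $\gamma_1$ or $\gamma_2$. Put $u_0=q$ if $q>0$, and $u_0=-p$ if $p\leqslant0$. Write $u_0=u_1+2N\beta$ with $0<u_1\leqslant2\beta$ and $N\geqslant-1$ an integer. Define
\begin{gather*}
K(u)=\frac{\gamma_2(u)\gamma_1(-u)}{\gamma_1(u)\gamma_2(-u)},\qquad
k(u)=\frac{\gamma_2(u)e^{\theta(-u)\cdot x}-\gamma_2(-u)e^{\theta(u)\cdot x}}{\gamma_1(u)\gamma_2(-u)},\\
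S(u)=\sum_{m=0}^Nk(u+2m\beta)\prod_{l=0}^{m-1}K(u+2l\beta).
\end{gather*}

\begin{prop}[Value of the constant]\label{prop:C}
If $\nu=1$, then, with $z=-\cos(\pi u/\beta)$,
\[
C=\lim_{u\uparrow u_1}\left(\frac{S(u)}{Y(z)}-I(z)\right).
\]
\end{prop}

The limit is a plain evaluation unless $z$ tends to $-1$ or to $z_*$.

\begin{proof}
Let $A(u)=\psi_1(\theta_2(u))$. By \eqref{eq:general}, we must show that $(A-S)/Y\to0$. By \eqref{eq:ranges} we have $[-u_0,u_0]\subset J_1$, $p\notin(0,u_0]$ and $q\notin[-u_0,0]$. In particular $\gamma_2\neq0$ for $-u_0\leqslant u\leqslant0$. Hence $1/Y$, which equals $\gamma_1/(\gamma_2\widetilde Y)$ near $-1$, is bounded on $(-1,1]$.

If $u$ and $-u$ lie in $J_1\cap J_2$ and $0<u\leqslant u_0$, we can eliminate $\psi_2$ between the equations \eqref{eq:kernel} at $\theta(u)$ and $\theta(-u)$. Since $A(-u)=A(u+2\beta)$, this gives
\begin{equation}\label{eq:rec}
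A(u)=k(u)+K(u)A(u+2\beta).
\end{equation}
\begin{itemize}
\item If $p<0$, then $[p,-p]\subset J_2$, so \eqref{eq:rec} holds on $(0,u_0]$. As $K(u_0)=0$, iteration gives $A(u_1)=S(u_1)$.
\item If $q\geqslant\beta$, then $[2\beta-q,q]\subset J_2$, so \eqref{eq:rec} holds for $0<u\leqslant q-2\beta$. Equation \eqref{eq:kernel} at $\theta(q)$ reads $A(q)=k(q)$. Again $A(u_1)=S(u_1)$.
\item If $0<q<\beta$, then $u_1=q$ and $S=k$. By Lemma~\ref{lem:cont}(i),
\[
\frac{A-S}Y=-\frac{\gamma_2(u)}{\gamma_1(u)Y}\left(\psi_2(\theta_1(u))+\frac{e^{\theta(-u)\cdot x}}{\gamma_2(-u)}\right).
\]
This tends to $0$, because $q\in J_1$ and $\gamma_1Y$ can vanish in $D$ only at $u=p$.
\item If $p=0$, then $S=0$ and $u_1=2\beta\in J_2$. So $A$ stays bounded, while $1/Y=\gamma_1/(\gamma_2\widetilde Y)$ tends to $0$ as $z\to-1$.\qedhere
\end{itemize}
\end{proof}

\appendix

\section{Comparison with the original statement}\label{app}

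\subsection{Sign conventions}
The formula printed in \cite[Theorem 11]{F21} has $z^\chi e^{\Lambda(z)}$ in place of $Y$, the kernel $\frac1{v-z}+\frac\chi v$, no constant, and a leading minus sign. This sign amounts to running the outer integral towards the vertex. The statement has $\chi\in\{0,1\}$, whereas its proof uses $\chi\in\{0,-1\}$. Only the latter can be meant. Indeed, for $\Sigma=\mathrm{Id}$ and normal reflections the stated value is $\chi=1$, and it would make $\psi_1$ vanish at the negative real point $w^{-1}(0)$.

Since $\frac vz\big(\frac1{v-z}-\frac1v\big)=\frac1{v-z}$, the values $\chi=0$ and $\chi=-1$ give the same formula. With $Y_0=e^\Lambda$, it is
\begin{equation}\label{eq:orig}
\psi_1(\theta_2)=\frac{Y_0(w(\theta_2))}{2i\pi}\int_{\R^-}\frac{g(t)}{Y_0^+(w(t))}\,\frac{w'(t)}{w(t)-w(\theta_2)}\dd t .
\end{equation}
This is \eqref{eq:main} in the case $\nu=j=0$, that is $q\leqslant0<p\leqslant2\pi$. By \eqref{eq:gammas}, this case includes all models where $\gamma_1$ and $\gamma_2$ are negative at the leftmost point $\theta(0)$ of the ellipse.

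\subsection{Necessity of the amendments}

\subsubsection*{The constant}
Take $\Sigma=\mathrm{Id}$, $\mu=(1,1)$ and $r_{12}=r_{21}=-1/\sqrt3$. Then $\beta=\pi/2$, $q=\pi/12$, $p=5\pi/12$, $\nu=1$ and $j=0$. Here $|Y|\asymp|z|^{-1/6}$, so the condition $\psi_1(-\infty)=0$ used in \cite{F21} does not detect multiples of $Y$.

Let $x=\frac12(1+\xi,1-\xi)$ with $|\xi|<1$. Then $h$ decays faster than any power on $D$, and has no pole with $\Re v\leqslant0$. Suppose that \eqref{eq:orig} holds, and unfold its contour onto the imaginary axis. At $u=q$, that is at $z=-\sqrt3/2$, we have $\psi_1/Y+h=0$ by \eqref{eq:kernel}. We get
\[
\int_{-i\infty}^{i\infty}\frac{e^{\theta\cdot x}}{\gamma_1Y}\,\frac{\mathrm dv}{v+\sqrt3/2}=0 .
\]
On this axis $u=\pi/4+iy$ and $\theta\cdot x=-1-\cosh y+i\xi\sinh y$. The integral is thus the Fourier transform, at $\xi$, of a non-zero and exponentially decaying function of $\sinh y$. It is real-analytic on $\mathbb R$ and not identically zero. Hence \eqref{eq:orig} fails for all but finitely many $\xi\in(-1,1)$.

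\subsubsection*{The pole}
Take $\beta=5\pi/6$, $\delta=2\pi/3$ and $\eta=\epsilon=\pi/6$. Both reflection vectors point into the quadrant, so \eqref{eq:S} holds. Here $q=p-2\pi=\pi/6$. At this value of $u$ we have $\gamma_1=\gamma_2=0$ and $\theta_1<0$, so $\gamma_1\psi_1=-e^{\theta\cdot x}\neq0$ by Lemma~\ref{lem:cont}(i). Thus $\psi_1$ has a pole in $\G$, which \eqref{eq:orig} excludes. The effect of such poles on the asymptotics of Green's functions is studied in \cite{FKP}.

\subsubsection*{The contour}
If $\sigma_{22}x_1<\sigma_{12}x_2$, the polar angle $\phi$ of $Tx$ lies in $(\pi/2,\pi)$. On $\R^-$, formula \eqref{eq:param} gives
\[
\theta\cdot x=-|T\mu|\,|Tx|\,(\cos\phi\cosh y+i\sin\phi\sinh y)+\text{constant}.
\]
So $g/Y^+=2i\,\Im h(v+i0)$ oscillates with an amplitude that grows exponentially in $|t|$, and the integral in \eqref{eq:orig} diverges. The integral in \eqref{eq:I} converges for every $x$.

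\end{document}
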